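\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\h}{{\rm h}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\adj}{adj}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Ill-prepared Gevrey data with large rough density]
{Global well-posedness of 3-D inhomogeneous Navier-Stokes equations with ill-prepared Gevrey data and large rough density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the 3-D inhomogeneous incompressible Navier-Stokes system has a unique global strong solution for the data
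$\bigl(\varrho,(\ve^{1-\al}v_0^\h,\ve^{-\al}v_0^3)\bigr)(x_\h,\ve x_3)$, for every $\al\in\,]0,1[$ and all small $\ve$. The density profile $\varrho$ may have variations of any size, and need only be measurable in $x_\h$. In $x_3$, the profiles are of Gevrey class $s<1/\al$. We also assume that $v_0^3$ is integrable in $x_\h$. The previous result, due to P.~Zhang and Z.~Zhang, required $\al<1/3$, density variations of size $\ve^\beta$ with $\beta>2\al$, and analyticity in all variables.
\end{abstract}
\maketitle

\noindent{\sl Keywords:} Inhomogeneous Navier-Stokes equations, ill-prepared data, Gevrey class, maximal regularity.

\noindent{\sl AMS Subject Classification:} 35Q30, 76D03, 76D05.

\section{Introduction}

This paper concerns large global solutions of the system
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\p_t\rho+u\cdot\na\rho=0,\qquad (t,x)\in\R^+\times\R^3,\\
\rho(\p_tu+u\cdot\na u)-\D u+\na\Pi=0,\\
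\dive u=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0),
\end{array}\right.
\end{equation}
for the density $\rho$, the velocity $u$ and the pressure $\Pi$ of a viscous incompressible fluid. It is invariant under $(\rho,u)\mapsto(\rho,\lambda u)(\lambda^2t,\lambda x)$.

Most global results ask that $u_0$ be small in a norm with this invariance. Danchin \cite{Da} and Danchin and Mucha \cite{DM} worked in critical Besov spaces, with $\rho_0$ close to a constant. Paicu, Zhang and Zhang \cite{PZZ} allowed any density bounded above and below when $\|u_0\|_{L^2}\|\na u_0\|_{L^2}$ is small. Smallness in $\dot H^{1/2}$ suffices by \cite{HSWZ}, and the space ${\rm BMO}^{-1}$ was recently reached in \cite{HN} for smooth, nearly constant densities. In \cite{HPZ} the component $u_0^3$ may be large, provided that the other components and the density fluctuation are exponentially small compared with it.

Data which vary slowly in one direction form another class of large data. They were introduced for constant density by Chemin and Gallagher \cite{CG}, and studied for \eqref{INS} in \cite{CPZ,CZ}. In those works the velocity stays bounded as the slow parameter $\ve$ tends to zero. We consider the ill-prepared case
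\begin{equation}\label{data}
\rho_0(x)=\varrho(x_\h,\ve x_3),\qquad
u_0(x)=\bigl(\ve^{1-\al}v_0^\h,\ve^{-\al}v_0^3\bigr)(x_\h,\ve x_3),\qquad \dive v_0=0 .
\end{equation}
For $\varrho\equiv1$ and profiles analytic in $x_3$, Chemin, Gallagher and Paicu \cite{CGP} treated $\al=1$ on $\mathbb T^2\times\R$ with small $v_0$. On $\R^3$, Paicu and Z.~Zhang \cite{PZ1,PZ2} treated $\al=1/2$ and then $1/2<\al<1$. See \cite{CHL} for $\al=1$ in higher dimensions. For variable density, the best result known to us is that of P.~Zhang and Z.~Zhang \cite{ZZ}. It gives global solutions when $\al<1/3$, $\varrho=1+\ve^\beta a_0$ with $\beta>2\al$, and $(a_0,v_0)$ is analytic in all variables.

Our main result is the following.

\begin{thm}\label{main}
Let $\al\in\,]0,1[$, $1\le s<1/\al$ and $M\ge1$. There is $\ve_0=\ve_0(\al,s,M)>0$ with the following property. Let $\varrho$ and the solenoidal field $v_0$ satisfy
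\begin{gather}
M^{-1}\le\varrho\le M,\qquad
\|\p_3^n\varrho\|_{L^\infty}+\|\p_3^nv_0\|_{H^3}\le M^{n+1}(n!)^s\quad(n\ge0),\label{H1}\\
\|v_0^3\|_{W^{2,1}(\R^2;L^2(\R))}\le M.\label{H2}
\end{gather}
Then for $\ve\le\ve_0$ the system \eqref{INS} with the data \eqref{data} has a unique global strong solution.
\end{thm}

Strong solutions are defined in Subsection \ref{ss:proof}.

\begin{rmk}
(1) The profiles may depend on $\ve$. Thus $\varrho=1+\ve^\beta a_0$ is allowed for every $\beta>0$, and for $\beta=0$ if $\inf(1+a_0)>0$. No decay of $\varrho$ and no horizontal regularity of $\varrho$ are needed. For instance, $\varrho$ may take any two positive values on a measurable set of $\R^2_\h$ and on its complement.

(2) For each $\al<1$ one may take $s>1$, so that compactly supported velocities are allowed. To our knowledge this is new even for constant density. For a fixed profile with $v_0^3\ne0$, one has $\|u_0\|_{\dot B^{-1}_{\infty,\infty}}\gtrsim\ve^{-\al}$.

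(3) The data of \cite{ZZ} satisfy \eqref{H1} with $s=1$. Assumption \eqref{H2} replaces the Besov conditions of negative index in \cite{ZZ}. Neither of these decay assumptions implies the other. For example, those of \cite{ZZ} force a Schwartz profile to have zero vertical mean, whereas \eqref{H2} holds for every Schwartz profile.

(4) We do not treat $\al=1$, and we do not prove that the bound $s<1/\al$ is sharp.
\end{rmk}

The proof has to overcome four difficulties.
\begin{itemize}
\item The two parts of the velocity have very different sizes, and for variable density the pressure couples them. We carry the large part by a scalar $W$ which solves a transport-diffusion equation without pressure. The remainder solves a Stokes system with prescribed divergence.

\item The horizontal velocity is not integrable in time, and horizontal transport turns roughness of $\rho$ in $x_\h$ into roughness in $x_3$. We therefore use coordinates which are Lagrangian in $x_\h$ and Eulerian in $x_3$. This adapts the Lagrangian approach of \cite{DM}. The remaining loss of a vertical derivative is paid for by a decreasing radius of analyticity, as in \cite{Ch,CGP,ZZ}.

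\item The density is not close to a constant, so it is kept in the linear operators. For $W$ we use Gaussian bounds, a tool applied to \eqref{INS} by Xu \cite{Xu}. For the Stokes system we perturb the exponent $2$, in the manner of Meyers \cite{Me}.

\item Gevrey data are approximated by analytic data, with an error smaller than the possible growth $\exp(C\int\|\na u\|_{L^\infty}dt)$. As in the uniqueness proof of \cite{HSWZ}, densities are compared in a negative Sobolev norm.
\end{itemize}

\noindent{\bf Notation.} We write $x=(x_\h,x_3)$ and $a\lesssim b$ for $a\le Cb$, where $C$ does not depend on $\ve$. We set $\cR=\na\D^{-1}$, and $\PP=I-\cR\dive$ is the Leray projector. For a solution of \eqref{INS}, $\dot u=\p_tu+u\cdot\na u$.

\section{Structure of the proof}

\subsection{Reduction to a rescaled problem}
Put
\[
\mu=\ve^{1-\al},\qquad T=\ve^{-2},\qquad z=\ve x_3,\qquad \p_z=\ve^{-1}\p_3 .
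\]
The operators $\na$, $\dive$ and $\D$ always refer to the unscaled variables. Let $\Psi(t,y,x_3)=(y+\xi(t,y,x_3),x_3)$, with $y,\xi\in\R^2$. We look for a solution in the form
\begin{equation}\label{ansatz}
\rho\circ\Psi=\tilde\rho=\rho_0+\theta,\qquad
u\circ\Psi=\ve^{-\al}(We_3+\ve V),\qquad \Pi\circ\Psi=\mu\pi,
\end{equation}
with $V\in\R^3$. Let $c=W+\ve V^3$. If $(\p_t+\mu c\p_z)\xi=\mu V^\h$, the chain rule gives
\[
(\p_tf+u\cdot\na f)\circ\Psi=(\p_t+\mu c\p_z)(f\circ\Psi).
\]
Define $\na^\xi=(D\Psi)^{-\top}\na$, $\D^\xi=\na^\xi\cdot\na^\xi$ and
\[
J=\det D\Psi,\qquad I+Q=\adj D\Psi,\qquad b=\adj(I+D_y\xi)\,\p_z\xi .
\]
The Piola identity gives
\begin{equation}\label{piola}
\dive(QV)=\textstyle\sum_{i,j}Q_{ij}\p_iV^j,\qquad \dive_yb=\p_zJ.
\end{equation}
We shall solve
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\tilde\rho(\p_t+\mu c\p_z)W-\D^\xi W=0,\\
\tilde\rho(\p_t+\mu c\p_z)V-\D^\xi V+\na^\xi\pi=0,\\
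\dive\bigl((I+Q)V\bigr)+J\p_zW-b\cdot\na_yW=0,\\
(\p_t+\mu c\p_z)\xi=\mu V^\h,\qquad(\p_t+\mu c\p_z)\tilde\rho=0,\\
W(0)=v_0^3(y,z),\quad V(0)=(v_0^\h,0)(y,z),\quad \xi(0)=0,\quad\theta(0)=0.
\end{array}\right.
\end{equation}
The first two equations combine into the momentum equation. The third one is $\mu^{-1}J(\dive u)\circ\Psi=0$.

\subsection{The functional setting}
Let $\ka\in\,]0,1/2]$ be small, and define $p,q,P$ by
\[
\frac1p=\frac12-\frac\ka2,\qquad\frac1q=1-\frac\ka2,\qquad P=\frac4\ka,
\qquad\text{so that}\quad \frac1q=\frac12+\frac1p,\quad\frac1p+\frac1P<\frac12 .
\]
Given $r_0\in\,]0,1]$, we set for $t\in[0,T]$
\[
\ell=\sqrt{1+t},\quad\tau=\log(1+t),\quad L=\log(1+T),\quad
r=r_0e^{-\tau/L},\quad\Lambda=\ve^{-\ka}.
\]
Thus $r_0/e\le r\le r_0$, $\ve\ell\lesssim1$ and $L+\ell^\ka\lesssim\Lambda$. We write $a\preceq b$ when $a\le C\Lambda^{C'}b$, where $C'$ is an \emph{absolute} constant. The constant $C$ may depend on $\ka$ and on the other fixed parameters, but not on $\ve$ or $r_0$.

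Let $\cY^a=L^a(\R^2_y;L^2(\R,dz))$ and $Y^a=L^a(\R^2_y;H^1_z)$, where $H^1_z$ is defined with $\p_z$ and $dz$. We put $|f|_{d,a}=\ell^{d-2/a}\|f(t)\|_{Y^a}$. For $a\in\{q,2\}$ we define
\begin{align*}
\|f\|_{B_d}&=\sum_{n\ge0}\frac1{n!}\bigl\|r^n(|\p_z^nf|_{d,2}+|\p_z^nf|_{d,\infty})\bigr\|_{L^\infty(0,T)},\\
\|f\|_{F^a_d}&=\sum_{n\ge0}\frac1{n!}\bigl\|r^n(|\p_z^nf|_{d,a}+|\p_z^nf|_{d,p})\bigr\|_{L^P(]0,T[,d\tau)},\\
\|f\|_{E^a_d}&=\|f\|_{B_d}+\|\na f\|_{B_{d+1}}+\|f\|_{F^a_d}+\|\na f\|_{F^a_{d+1}}\\
&\qquad+\|(\p_tf,\na^2f)\|_{F^a_{d+2}}+r_0\|\p_zf\|_{F^a_d}.
\end{align*}
The superscript is omitted when $a=2$. The index $d$ describes a function of size $\ell^{-d}$ spread over horizontal distances $\ell$. Initial values are measured by
\[
\langle g\rangle_a=\sum_{n\ge0}\frac{r_0^n}{n!}\|\p_z^n(g,\p_zg,\na^2g)\|_{Y^a\cap Y^p},
\]
and profiles by
\[
\|(\varrho,v_0)\|_*=\|\varrho\|_{L^\infty}+\|v_0\|_{H^3}+\|v_0^3\|_{W^{2,q}(\R^2;L^2(\R))}.
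\]

Theorem \ref{main} rests on two propositions, which are proved in Sections \ref{s:par} and \ref{s:stab}.

\begin{prop}\label{P1}
Let $\delta>0$ and $M\ge1$, and let $\ka$ be small in terms of $\delta$ and $M$. Let $M_1\ge1$, and let $\ve$ be small in terms of all these parameters. Assume that $\dive v_0=0$, $(2M)^{-1}\le\varrho\le2M$, and
\begin{equation}\label{A}
r_0\le\ve^\delta,\qquad\frac\mu{r_0}\le\ve^\delta,\qquad
\sum_{n\ge0}\frac{r_0^n}{n!}\|\p_z^{n+j}(\varrho,v_0)\|_*\le M_1\quad(0\le j\le4).
\end{equation}
Then \eqref{INS}--\eqref{data} has a solution $(\bar\rho,\bar u)$ on $[0,T]$ such that $\bar\rho$ is bounded, $\bar u\in L^2_T(H^2)$, $(\p_t\bar u,\na\bar\Pi)\in L^2_T(L^2)$, and
\begin{gather}
\ell\|\bar u(t)\|_{L^2}+\ell^2\|\na\bar u(t)\|_{L^2}+\|\ell\dot{\bar u}\|_{L^2_T(L^2)}\preceq\ve^{-\al-1/2},\label{L2}\\
\|\bar u(t)\|_{W^{1,\infty}}+t\|\dot{\bar u}(t)\|_{W^{1,\infty}}\le\frac K{1+t},\qquad 1\le K\preceq\ve^{-\al}.\label{Lip}
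\end{gather}
\end{prop}

\begin{prop}\label{P2}
Let $(\bar\rho,\bar u)$ be as in Proposition \ref{P1}. Let $(\rho,u)$ be any strong solution on $[0,t_1]$, $t_1\le T$, with $(2M)^{-1}\le\rho(0)\le2M$. Then
\begin{multline*}
\|u-\bar u\|^2_{L^\infty_{t_1}(L^2)}+\|\na(u-\bar u)\|^2_{L^2_{t_1}(L^2)}\\
\le e^{CKL}\Bigl(\|(u-\bar u)(0)\|_{L^2}^2+\|(\rho-\bar\rho)(0)\|_{L^\infty}^2\|\ell\dot{\bar u}\|^2_{L^2_T(L^2)}\Bigr).
\end{multline*}
\end{prop}

\subsection{Proof of Theorem \ref{main}}\label{ss:proof}
A solution on $[0,t_1]$ is called \emph{strong} if $\rho$ is bounded above and below by positive constants and
\begin{gather*}
u\in C([0,t_1];H^1),\qquad \na u\in L^1_{t_1}(L^\infty),\qquad\sqrt t\,\p_tu\in L^\infty_{t_1}(L^2),\\
(\p_tu,\na^2u,\na\Pi,\sqrt t\,\na\p_tu)\in L^2_{t_1}(L^2).
\end{gather*}
A global solution is strong if it is strong on every such interval. We use the following result \cite[Theorem 1.2, Remark 2.1 and Lemma 3.1]{PZZ}.

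\emph{If $M^{-1}\le\rho_0\le M$ and $u_0\in H^1$ is solenoidal, then \eqref{INS} has a unique maximal strong solution, and $\rho$ keeps these bounds. There is $c_0=c_0(M)>0$ such that the lifespan is at least $c_0\|\na u_0\|_{L^2}^{-4}$, and is infinite if $\|u_0\|_{L^2}\|\na u_0\|_{L^2}\le c_0$.}

Let $(\rho,u)$ be the maximal solution with data \eqref{data}, and let $T^*$ be its lifespan. Fix $\al'\in\,]\al,1/s[$ and set $\delta=(1-\al's)/2$. Take $\ka=1/k$, where the integer $k$ is large in terms of $\al,\al',s,M$.

\smallskip\noindent{\bf Step 1. Analytic approximation.}
Interpolation in $z$ and H\"older's inequality in $y$ give
\[
\|\p_z^ng\|_{\cY^q}\le\|g\|_{\cY^1}^{1-\ka}\|\p_z^{kn}g\|_{\cY^2}^{\ka}.
\]
Since $(kn)!\le k^{kn}(n!)^k$, assumptions \eqref{H1} and \eqref{H2} show that $f=(\varrho,v_0)$ satisfies $\|\p_z^{n+j}f\|_*\le C^{n+1}(n!)^s$ for $j\le4$.

Let $\chi\in C_c^\infty(\R)$ be even and equal to $1$ near $0$. Put
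\[
N=\lceil\ve^{-\al'}\rceil,\qquad R=C_0N^s,\qquad\bar f=(\bar\varrho,\bar v_0)=\chi(D_z/R)f .
\]
The norm $\|\cdot\|_*$ is invariant under translations in $z$, so Bernstein's inequalities hold for it. If $C_0$ is large, they give
\[
\|f-\bar f\|_*\le C^{N+1}R^{-N}\|\p_z^Nf\|_*\lesssim e^{-N}.
\]
They also give, for $j\le4$,
\[
\|\p_z^{n+j}\bar f\|_*\le C^{n+1}\,n!\,N^{(s-1)n}.
\]
For $n\le N$ this follows from $n!\le N^n$. For $n>N$ it follows from the bound $C^{n+1}R^{n-N}(N!)^s$ and from $N!\,N^{n-N}\le n!$.

We choose $r_0=\ve^\delta N^{1-s}$. Then $\mu/r_0\lesssim\ve^{\delta+\al'-\al}$, so $\bar f$ satisfies the assumptions of Proposition \ref{P1} for small $\ve$. Let $(\bar\rho,\bar u)$ be the corresponding solution. As $\ka$ is small, $KL=o(N)$. Proposition \ref{P2} therefore yields
\begin{equation}\label{close}
\|u-\bar u\|^2_{L^\infty_{t_1}(L^2)}+\|\na(u-\bar u)\|^2_{L^2_{t_1}(L^2)}\le e^{-N}
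\qquad(t_1<T^*,\ t_1\le T).
\end{equation}

\smallskip\noindent{\bf Step 2. Existence up to time $T$.}
For small $\ve$, both $\|\na u_0\|_{L^2}$ and $\|\na\bar u(t)\|_{L^2}$ are at most $\ve^{-2}$. Suppose that $T^*\le T$. The lifespan bound gives $\|\na u(t)\|_{L^2}^4\ge c_0/(T^*-t)$. Hence $T^*\ge c_0\ve^8$, and $\|\na u\|_{L^2}\ge2\ve^{-2}$ on an interval of length $c_0\ve^8/16$ ending at $T^*$. The integral of $\|\na(u-\bar u)\|_{L^2}^2$ over this interval is at least $c_0\ve^4/16$, which contradicts \eqref{close}. So $T^*>T$.

\smallskip\noindent{\bf Step 3. Existence after time $T$.}
By \eqref{close} there is $t_*\in[T-1,T]$ with $\|(u-\bar u)(t_*)\|_{H^1}^2\le2e^{-N}$. Since $\ell(t_*)$ is comparable to $\ve^{-1}$, \eqref{L2} gives
\[
\|u(t_*)\|_{L^2}\|\na u(t_*)\|_{L^2}\preceq\ve^{2-2\al}.
\]
For $\ka$ and then $\ve$ small, the left side is less than $c_0$. Thus $T^*=\infty$. \qed

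\smallskip
In Sections \ref{s:prod}--\ref{s:par} the assumptions of Proposition \ref{P1} are in force, and $\rho_0(y,x_3)=\varrho(y,z)$.

\section{The action of the analytic weight on products and time integrals}\label{s:prod}

\begin{lem}\label{prod}
We have $F^q_d\subset F_d$, and the product is continuous on
\[
B_d\times B_{d'}\to B_{d+d'},\qquad B_d\times F_{d'}\to F^q_{d+d'},\qquad E_d\times E_{d'}\to E_{d+d'} .
\]
Multiplication by $\rho_0$ or by $\p_z\rho_0$ is bounded on $B_d$ and on $F^a_d$. Moreover $\|\ve f\|_{X_{d+1}}\lesssim\|f\|_{X_d}$ for $X=B,F,E$. If $G$ is analytic near $0$ and $G(0)=0$, then $f\mapsto G(f)$ is Lipschitz on a small ball of $B_0$. All constants are independent of $\ve$ and $r_0$.
\end{lem}

\begin{proof}
The inclusion follows from H\"older's inequality. Since $H^1_z$ is an algebra and $1/q=1/p+1/2$, we have
\[
|fg|_{d+d',q}\lesssim|f|_{d,p}|g|_{d',2},\qquad|fg|_{d+d',e}\lesssim|f|_{d,\infty}|g|_{d',e}
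\]
for any exponent $e$. Also $|f|_{d,p}\le|f|_{d,2}+|f|_{d,\infty}$. Leibniz' formula and the identity $\frac{r^n}{n!}\binom nk=\frac{r^k}{k!}\frac{r^{n-k}}{(n-k)!}$ give the first two product laws. The third follows by differentiating the product. The same computation and \eqref{A} handle $\rho_0$ and $\p_z\rho_0$. The last two assertions follow from $\ve\ell\lesssim1$ and from the power series of $G$.
\end{proof}

The decrease of $r$ makes an integration in time worth one vertical derivative.

\begin{lem}\label{hardy}
{\rm(i)} Let $X_d$ be $B_d$ with $d\le0$, or $F_d$ with $d\le1$. If $f(0)=0$, then
\[
\|f\|_{X_d}+r_0\|\p_zf\|_{X_d}\preceq\|\p_tf\|_{X_{d+2}}.
\]
{\rm(ii)} If $d\le2$, then $r_0\|\p_zf\|_{F^a_d}\preceq\|f\|_{F^a_d}+\|\p_tf\|_{F^a_{d+2}}+\langle f(0)\rangle_a$.
\end{lem}

\begin{proof}
Fix one of the two space exponents $e$ which occur in the norm. Put
\[
m=d-\frac2e,\quad\gamma_n=\frac nL-\frac m2,\quad
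\psi_n=\frac{r^n}{n!}|\p_z^nf|_{d,e},\quad\varphi_n=\frac{r^n}{n!}|\p_z^n\p_tf|_{d+2,e}.
\]
As $dt=\ell^2d\tau$ and $\ell=e^{\tau/2}$, integration in time gives
\begin{equation}\label{conv}
\psi_n(\tau)\le e^{-\gamma_n\tau}\psi_n(0)+\int_0^\tau e^{-\gamma_n(\tau-\tau')}\varphi_n(\tau')\,d\tau' .
\end{equation}
Let $\|\cdot\|$ be the norm of $L^P(0,L)$ or $L^\infty(0,L)$. If $m\le\ka$, then $e^{-\gamma_n\tau}\lesssim\Lambda$, so that
\begin{equation}\label{low}
\|\psi_n\|\lesssim L\Lambda\bigl(\psi_n(0)+\|\varphi_n\|\bigr).
\end{equation}
This bounds $\|f\|_{X_d}$ in (i).

Next, $r_0\|\p_zf\|_{X_d}$ is comparable to the sum of $n\|\psi_n\|$ over $n$ and over the two exponents. For $n<2L$ we use $n\|\psi_n\|\le2L\|\psi_n\|$. For $n\ge2L$ we have $\gamma_n\ge n/(2L)$, because $m\le2$. Young's inequality in \eqref{conv} then gives $n\|\psi_n\|\lesssim n\psi_n(0)+L\|\varphi_n\|$. Summation proves (ii) and the rest of (i).
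\end{proof}

\begin{lem}\label{embed}
If $(d,a)=(2,q)$ or $(d,a)=(1,2)$, then
\[
\|f\|_{E^a_d}\preceq\|(\p_tf,\na^2f)\|_{F^a_{d+2}}+\langle f(0)\rangle_a .
\]
\end{lem}

\begin{proof}
For the exponent $a$ we have $m\le\ka$, so \eqref{low} applies. Mollification in $y$ at scale $\sqrt\nu\,\ell$ gives, for every $\nu>0$,
\begin{equation}\label{GN}
|f|_{d,p}\le C\nu|\na^2f|_{d+2,p}+C_\nu|f|_{d,a}.
\end{equation}
Taylor's formula gives $|\na f|_{d+1,e}\lesssim|f|_{d,e}+|\na^2f|_{d+2,e}$. Together with Lemma \ref{hardy}(ii), these inequalities bound all the $F$ norms.

For the $B$ norms, extend $f$ to negative times by $f(0)$, with $\ell=1$ and $r=r_0$ there. Fix $t$ and let $I=[t-\ell(t)^2/2,t]$. On $I$, $\ell$ is comparable to $\ell(t)$ and $r\ge r(t)$. By parabolic scaling we may assume that $\ell(t)=1$. Let $\D_j$, $j\ge-1$, be the inhomogeneous dyadic blocks on $\R^3$. Compare $\D_jf(t)$ with its mean over a subinterval of $I$ which ends at $t$ and has length comparable to $2^{-2j}$. This gives
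\[
\|\D_jf(t)\|_{Y^e}\lesssim2^{-j(2-2/P)}\|(f,\p_tf,\na^2f)\|_{L^P(I;Y^e)},\qquad e=2,p .
\]
A gradient costs $2^j$, and passing from $Y^p$ to $Y^\infty$ costs $2^{2j/p}$. Since $1+2/p<2-2/P$, the sums over $j$ converge. We apply this to each $\p_z^nf$ and sum over $n$.
\end{proof}

\section{The action of the analytic weight on the heat and Stokes semigroups}

We consider the two problems
\[
{\rm(H)}\quad\rho_0\p_tw-\D w=f,\qquad\qquad
{\rm(S)}\quad\rho_0\p_tw-\D w+\na\pi=f,\quad\dive w=0 .
\]
Riesz transforms are bounded on $\cY^e$ for $1<e<\infty$ \cite{BCP}. Hence $\PP$ is bounded on $\cY^e$, and $\|\na^2w\|_{\cY^e}\lesssim\|\D w\|_{\cY^e}$.

A closed, densely defined operator $S$ has \emph{maximal $L^P$ regularity} if the problem $w'+Sw=f$, $w(0)=0$, is uniquely solvable on $\R^+$ with $\|(w',Sw)\|_{L^P}\lesssim\|f\|_{L^P}$. We use two classical theorems; see also \cite[Chapter 17]{HNVW}. In both, the constants depend only on the space, the exponents and the bounds assumed.
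\begin{itemize}
\item (Weis \cite{We}) On a UMD space, if the analytic semigroup $e^{-\zeta S}$ is $R$-bounded on a sector around $\R^+$, then $S$ has maximal $L^P$ regularity for all $P\in\,]1,\infty[$.
\item (Dore \cite{Do}) If $S$ has maximal $L^e$ regularity for one $e\in\,]1,\infty[$, then $-S$ generates a bounded analytic semigroup, and $S$ has maximal $L^P$ regularity for all $P\in\,]1,\infty[$.
\end{itemize}

\begin{lem}\label{MR}
Let $e\in\,]1,\infty[$ for {\rm(H)}. Let $e\in\{2,p\}$ for {\rm(S)}, with $\ka$ small in terms of $M$. Then these problems are uniquely solvable, and for every $t>0$
\begin{gather}
\|w(t)\|_{\cY^e}\lesssim\|w(0)\|_{\cY^e}+\|f\|_{L^1_t(\cY^e)},\label{sg}\\
\|(\p_tw,\na^2w)\|_{L^P_t(\cY^e)}\lesssim\|(w(0),\na^2w(0))\|_{\cY^e}+\|f\|_{L^P_t(\cY^e)}.\label{mr}
\end{gather}
The constants depend only on $M,e,P$. Solutions obtained for different exponents coincide.
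\end{lem}

\begin{proof}
In each case it suffices to find an operator $S$ which represents the problem, generates a bounded analytic semigroup and has maximal regularity. Indeed, the initial value then contributes $\|Se^{-tS}w(0)\|\lesssim(1+t)^{-1}\|w(0)\|_{D(S)}$, which is in $L^P(\R^+)$.

For (H), let $S=-\rho_0^{-1}\D$, which is self-adjoint and nonnegative on $L^2(\rho_0dx)$. For $|\arg\zeta|\le\pi/4$, the kernel of $e^{-\zeta S}$ is bounded by $C|\zeta|^{-3/2}\exp(-|x-x'|^2/C|\zeta|)$, with $C=C(M)$; see \cite{Dav,DO}. Hence
\[
|e^{-\zeta S}f|\lesssim\mathcal M_\h\mathcal M_3f,
\]
where $\mathcal M_\h$ and $\mathcal M_3$ are the maximal operators in $y$ and in $x_3$. The operator $\mathcal M_3$ is bounded on $L^2_z(\ell^2)$. By the Fefferman-Stein inequality, $\mathcal M_\h$ is bounded on $L^e_y(L^2_z(\ell^2))$. So the semigroup is $R$-bounded on $\cY^e$, and Weis' theorem applies. The domain is $\{w:w,\na^2w\in\cY^e\}$, because $w=(1+S)^{-1}f$ solves $\rho_0w-\D w=\rho_0f$. The kernel does not depend on $e$.

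For (S), write $\rho_0=2M(1-\varsigma)$, so that $0\le\varsigma\le1-(2M)^{-2}$. Define $\mathcal Tf=2M\p_tw$, where $2M\p_tw-\D w=\PP f$ and $w(0)=0$. Testing with $\p_tw$ shows that $\mathcal T$ has norm at most $1$ on $L^2(\R^+;\cY^2)$. By the case (H) with constant density, $\mathcal T$ is bounded on $L^4(\R^+;\cY^4)$. By the Riesz-Thorin theorem, if $p$ is close to $2$ and $e\in\{2,p\}$, then
\[
\|\varsigma\|_{L^\infty}\|\mathcal T\|_{L^e(\cY^e)\to L^e(\cY^e)}<1,\qquad
\|\varsigma\|_{L^\infty}\|\PP\|_{\cY^e\to\cY^e}<1,
\]
with a margin depending only on $M$. The second inequality makes $\PP\rho_0$ invertible on the solenoidal fields of $\cY^e$. Thus (S) reads $w'+Sw=(\PP\rho_0)^{-1}\PP f$, with $S=-(\PP\rho_0)^{-1}\D$.

When $w(0)=0$, (S) is also equivalent to $h=\mathcal T(f+\varsigma h)$ for $h=2M\p_tw$. By the first inequality, this is solved by a Neumann series, which is the same for both exponents. So $S$ has maximal $L^e$ regularity, and Dore's theorem concludes the proof.
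\end{proof}

\begin{prop}\label{lin}
Let $(d,a)=(2,q)$ for {\rm(H)} and $(d,a)=(1,2)$ for {\rm(S)}. Then
\[
\|w\|_{E^a_d}\preceq\langle w(0)\rangle_a+\|f\|_{F^a_{d+2}}.
\]
The same estimate holds with $w$, $w(0)$, $f$ replaced by $(w,\p_zw)$, $(w,\p_zw)(0)$, $(f,\p_zf)$.
\end{prop}

\begin{proof}
A prime will indicate that a norm is defined with $\cY^e$ instead of $Y^e$. Let
\[
\mathcal N(f)=|f|'_{d+2,a}+|f|'_{d+2,p},\qquad D=\|(w(0),\na^2w(0))\|_{\cY^a\cap\cY^p}.
\]

\noindent{\bf Step 1. Powers of $\ell$.} Since $0\le d-2/a\le\ka$, \eqref{sg} gives
\[
|w(t)|'_{d,a}\lesssim\Lambda\Bigl(D+\int_0^{\tau}\mathcal N(f)\,d\tau'\Bigr).
\]
For $e\in\{a,p\}$, apply \eqref{mr} to $\ell^\nu w$ with $\nu=d+2-2/e-2/P$. Its source term is $\ell^\nu f+\frac\nu2\ell^{\nu-2}\rho_0w$. The extra term contributes the $L^P(d\tau)$ norm of $|w|'_{d,e}$. We have just bounded it for $e=a$. For $e=p$ we use \eqref{GN} and absorb the second derivatives. Hence, for every $\tau_1\le L$,
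\begin{equation}\label{causal}
\|\mathcal N(\p_tw,\na^2w)\|_{L^P(0,\tau_1)}\preceq D+\|\mathcal N(f)\|_{L^P(0,\tau_1)}.
\end{equation}

\noindent{\bf Step 2. Decreasing weights.} As $r$ decreases, there is a positive measure $\nu_n$ on $[0,L]$ with $r(\tau)^{nP}=\nu_n([\tau,L])$. We raise \eqref{causal} to the power $P$ and integrate in $\tau_1$ against $\nu_n$. This gives, with a constant independent of $n$,
\begin{equation}\label{weighted}
\|r^n\mathcal N(\p_tw,\na^2w)\|_{L^P(0,L)}\preceq r_0^nD+\|r^n\mathcal N(f)\|_{L^P(0,L)}.
\end{equation}

\noindent{\bf Step 3. Vertical derivatives.} Difference quotients show that $\p_z^nw$ solves the same problem, with source term
\[
\p_z^nf-\sum_{k=1}^n\binom nk\p_z^k\rho_0\,\p_t\p_z^{n-k}w .
\]
We apply \eqref{weighted} to it, divide by $n!$ and sum over $n\le n_0$. By \eqref{A}, $\sum_{k\ge1}r_0^k\|\p_z^k\rho_0\|_{L^\infty}/k!\le M_1r_0$. Since $r_0\le\ve^\delta$ and $\ka$ is small, the commutator is absorbed. Letting $n_0\to\infty$, we get
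\[
\|(\p_tw,\na^2w)\|'_{F^a_{d+2}}\preceq\langle w(0)\rangle'_a+\|f\|'_{F^a_{d+2}}.
\]
Applying this also to $\p_zw$, whose source is $\p_zf-\p_z\rho_0\p_tw$, removes the primes. Lemma \ref{embed} gives the first assertion. The second follows by applying the first to $\p_zw$.
\end{proof}

\section{Propagation of analytic regularity for the transport equations}

We write $\xi=\mu\int_0^t\eta\,dt'$ and $\theta=\mu\int_0^t\vartheta\,dt'$. The unknown is $U=(W,V,\na\pi,\eta,\vartheta)$, in the Banach space with norm
\[
\|U\|=\|(W,\p_zW)\|_{E^q_2}+\|V\|_{E_1}+\|\na\pi\|_{F_3}+\|\eta\|_{E_1}+\|\vartheta\|_{B_2}.
\]
The transport equations in \eqref{sys} become
\begin{equation}\label{tr}
\eta-V^\h=f_3(U):=-c\,\p_z\xi,\qquad\vartheta+c\,\p_z\rho_0=f_4(U):=-c\,\p_z\theta .
\end{equation}

\begin{lem}\label{coef}
We have $\|c\|_{E_2}+\|\p_zc\|_{B_2}\lesssim\|U\|$ and
\[
\|(\xi,\p_z\xi)\|_{E_{-1}}+\|\p_t\na\xi\|_{B_2}+\|(\theta,\p_z\theta)\|_{B_0}\preceq\ve^\delta\|U\| .
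\]
\end{lem}

\begin{proof}
The first bound follows from Lemma \ref{prod} and from $\p_zc=\p_zW+\p_3V^3$. For the second, recall that $\mu\le\mu/r_0\le\ve^\delta$. Lemma \ref{hardy}(i) applies to $\xi$ in $B_{-1}$ and $F_{-1}$, to $\na\xi$ in $B_0$ and $F_0$, to $\na^2\xi$ in $F_1$, and to $\theta$ in $B_0$. It bounds these functions and their $z$-derivatives. Next, $\p_t\xi=\mu\eta$ and $\|\p_t\p_z\xi\|_{F_1}\le(\mu/r_0)\|\eta\|_{E_1}$. Finally, Lemma \ref{hardy}(i) applied to $\p_z\xi$ gives
\[
r_0\|\p_z^2\xi\|_{F_{-1}}\preceq\mu\|\p_z\eta\|_{F_1}\le(\mu/r_0)\|\eta\|_{E_1}.\qedhere
\]
\end{proof}

From now on $U$ ranges over a ball $\mathcal B$ centered at $0$, of radius $\preceq1$. The radius is chosen in Section \ref{s:par}. A map $f(U)$ will be called \emph{small in $X$} if $f(0)=0$ and
\[
\|f(U)-f(U')\|_X\preceq\ve^\delta\|U-U'\|\qquad\text{on }\mathcal B .
\]
Suppose that a product is covered by Lemma \ref{prod}, that one factor is small, and that the others have norm and Lipschitz constant $\preceq1$. Then the product is small. In particular,
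\begin{equation}\label{f34}
f_3\text{ is small in }E_1,\qquad f_4\text{ is small in }B_2 .
\end{equation}
For $\ka$ and $\ve$ small, $\na\xi$ stays in the small ball of $B_0$ in Lemma \ref{prod}. If $G$ is analytic and $G(0)=0$, the chain rule shows that
\begin{equation}\label{G}
G(\na\xi),\ \p_zG(\na\xi),\ \na G(\na\xi),\ \p_tG(\na\xi)\quad\text{are small in}\quad B_0,\ B_0,\ F_1,\ B_2
\end{equation}
respectively. This applies to $Q$ and $J-1$. In the same way,
\begin{equation}\label{b}
b,\ \na b,\ \p_tb\quad\text{are small in}\quad B_{-1},\ F_0,\ F_1\quad\text{respectively.}
\end{equation}

\section{Elliptic estimates in the analytic class}

Let $\chi^\flat$ and $\chi^\sharp$ be the projectors on the frequencies $|\zeta|\le1$ and $|\zeta|>1$, where $\zeta$ is dual to $z$. They are bounded on all our spaces.

\begin{lem}\label{ell}
We have $\|\cR\chi^\sharp h\|_{F_3}+\|\cR\chi^\flat\p_zh\|_{F_3}\preceq\|h\|_{F^q_4}$.
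\end{lem}

\begin{proof}
At frequency $\zeta$, the operator $\D=\D_y-\ve^2\zeta^2$ has the fundamental solution $-\frac1{2\pi}K_0(\ve|\zeta||y|)$, where $K_0$ is the modified Bessel function. So the kernel of $\cR$ is bounded by $C|y|^{-1}(1+\ve|\zeta||y|)^{-1}$. For $|\zeta|\le1$ we have $|\zeta|(1+\ve|\zeta||y|)^{-1}\le(1+\ve|y|)^{-1}$. Both operators in the statement are therefore convolutions in $y$, with kernels whose operator norm on $H^1_z$ is at most
\[
Ck(y),\qquad k(y)=|y|^{-1}(1+\ve|y|)^{-1}.
\]
By the Hardy-Littlewood-Sobolev inequality, they map $Y^q$ to $Y^p$. Since $\|k\|_{L^{p'}}=C\Lambda$, Young's inequality shows that they map $Y^q$ to $Y^2$ with norm $\lesssim\Lambda$. The powers of $\ell$ are admissible, because $3-2/p=4-2/q\ge2$. Finally, both operators commute with $\p_z$.
\end{proof}

By \eqref{piola} we may define
\[
g:=(J-1)\p_zW-b\cdot\na_yW=\p_z\bigl((J-1)W\bigr)-\dive_y(bW).
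\]
The third equation of \eqref{sys} is then equivalent to
\begin{equation}\label{constraint}
(I-\PP)V+\cR\p_zW=Z(U):=-\cR\dive(QV)-\cR g .
\end{equation}
All terms belong to $L^2$, since $\cR\p_z=\ve^{-1}\cR\p_3$ and $\cR\dive$ are of order zero. The field $Z(U)$ is a gradient, and it vanishes at $t=0$. We put $\|Z\|_{\mathcal G}=\|(\p_tZ,\na^2Z)\|_{F_3}$.

\begin{prop}\label{div}
We have $\|\cR\p_zW\|_{\mathcal G}\preceq\|(W,\p_zW)\|_{E^q_2}$, and $Z(U)$ is small in $\mathcal G$.
\end{prop}

\begin{proof}
Riesz transforms give $\|\na^2\cR h\|_{F_3}\lesssim\|\na h\|_{F_3}$. Also
\[
\p_t\cR\p_zW=\cR\chi^\flat\p_z\p_tW+\cR\chi^\sharp\p_t\p_zW .
\]
The first assertion follows from Lemma \ref{ell}.

By \eqref{piola}, $\na(\dive(QV)+g)$ consists of terms of the form
\[
\na Q\,\na V,\quad Q\na^2V,\quad\na J\,\p_zW,\quad(J-1)\na\p_zW,\quad\na b\,\na W,\quad b\na^2W .
\]
They are small in $F_3$ by \eqref{G} and \eqref{b}. So is $\p_t(QV)$, on which $\cR\dive$ acts boundedly.

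It remains to estimate $\cR\p_tg$. For low frequencies we write
\[
\chi^\flat\p_tg=\chi^\flat\p_z\,\p_t\bigl((J-1)W\bigr)-\chi^\flat\dive_y\p_t(bW).
\]
Here $\p_t((J-1)W)$ is small in $F^q_4$, and $\p_t(bW)$ is small in $F_3$. For high frequencies we use $\dive_yb=\p_zJ$ to write
\[
\p_tg=\p_tJ\,\p_zW+(J-1)\p_t\p_zW-\p_tb\cdot\na_yW+\p_zJ\,\p_tW-\dive_y(b\,\p_tW).
\]
The first four terms are products in $B_2\cdot F_2$, $B_0\cdot F_4$, $F_1\cdot B_3$ and $B_0\cdot F_4$, so they are small in $F^q_4$. The field $b\,\p_tW$ is small in $F_3$. Lemma \ref{ell} completes the proof.
\end{proof}

\section{Parabolic estimates and proof of Proposition \ref{P1}}\label{s:par}

\noindent{\bf Step 1. The linear system.}
Consider
\begin{equation}\label{L}
\left\{\begin{array}{l}
\rho_0\p_tW-\D W=f_1,\\
\rho_0\p_tV-\D V+\na\pi=f_2,\qquad(I-\PP)V+\cR\p_zW=Z,\\
\eta-V^\h=f_3,\qquad\vartheta+(W+\ve V^3)\p_z\rho_0=f_4,
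\end{array}\right.
\end{equation}
with the initial values of \eqref{sys}. Here $Z$ is a given gradient field with $Z(0)=0$. The constraint is compatible with the initial values because $\dive v_0=0$. By \eqref{A} and the embedding $H^1(\R^2)\subset L^p(\R^2)$,
\[
D_0:=\langle(W,\p_zW)(0)\rangle_q+\langle V(0)\rangle_2\lesssim1 .
\]

The system is triangular. Proposition \ref{lin} determines $W$. The constraint then determines $V'=(I-\PP)V$, which is bounded in $E_1$ by Proposition \ref{div} and Lemma \ref{embed}. Since $\D V'$ is a gradient, $\PP V$ solves (S) with source term $f_2-\rho_0\p_tV'$, and Proposition \ref{lin} applies again. The equations then give $\na\pi$, $\eta$ and $\vartheta$. Thus \eqref{L} has a unique solution, and
\begin{equation}\label{Linv}
\|U\|\preceq D_0+\|(f_1,\p_zf_1)\|_{F^q_4}+\|f_2\|_{F_3}+\|Z\|_{\mathcal G}+\|f_3\|_{E_1}+\|f_4\|_{B_2}.
\end{equation}

\smallskip\noindent{\bf Step 2. The nonlinear terms.}
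There are analytic functions $G_0,G_1,G_2$, with $G_0(0)=0$ and $G_1(0)=0$, such that
\[
\na^\xi-\na=G_0(\na\xi)\na,\qquad
(\D^\xi-\D)w=G_1(\na\xi)\na^2w+G_2(\na\xi)\na^2\xi\,\na w .
\]
System \eqref{sys} is \eqref{L} with $f_3,f_4,Z$ given by \eqref{tr} and \eqref{constraint}, and with
\begin{align*}
f_1&=-\theta\p_tW-\mu\tilde\rho c\,\p_zW+(\D^\xi-\D)W,\\
f_2&=-\theta\p_tV-\mu\tilde\rho c\,\p_zV+(\D^\xi-\D)V-G_0(\na\xi)\na\pi .
\end{align*}

We claim that $f_1$ and $\p_zf_1$ are small in $F^q_4$. The terms $\theta\p_tW$ and $G_1\na^2W$ are products in $B_0\cdot F_4$. The term $G_2\na^2\xi\na W$ is a product in $F_1\cdot B_3$. Their $z$-derivatives are products of the same types, because $\p_z\theta$, $\p_z\xi$ and $\p_zW$ obey the same bounds as $\theta$, $\xi$ and $W$.

The transport term and its $z$-derivative are $\mu$ times products in $B_2\cdot F_2$. Here we use $\p_zc\in B_2$. The only loss occurs in
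\[
\mu\|\p_z^2W\|_{F_2}\lesssim\frac\mu{r_0}\|\p_zW\|_{E^q_2}\le\ve^\delta\|U\| .
\]
This proves the claim. The same product laws, with $\mu\|\p_zV\|_{F_1}\le\ve^\delta\|V\|_{E_1}$, show that $f_2$ is small in $F_3$.

Let $R_0\preceq1$ bound the solution of \eqref{L} with zero sources. Let $\mathcal B$ have radius $C_1R_0$, where $C_1\ge2$ is a large absolute constant. Send $U\in\mathcal B$ to the solution of \eqref{L} with sources $f_i(U)$ and $Z(U)$. By \eqref{f34}, Proposition \ref{div} and \eqref{Linv}, this map has Lipschitz constant $\preceq\ve^\delta$. The implied power of $\Lambda$ is absolute, so this constant is at most $1/2$ when $\ka$ and then $\ve$ are small. The contraction principle gives a solution of \eqref{sys} with $\|U\|\le2R_0$.

\smallskip\noindent{\bf Step 3. One more time derivative.}
We use the dilation argument of Angenent \cite{An}. For $\lambda\in[1/2,1[$, put
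\[
U_\lambda(t)=(W,V,\na\pi,\lambda\eta,\lambda\vartheta)(\lambda t).
\]
The associated coefficients are $\xi(\lambda t)$ and $\theta(\lambda t)$. Since $r(t)\le r(\lambda t)$ and $\ell(t)$ is comparable to $\ell(\lambda t)$, we have $U_\lambda\in\mathcal B$ if $C_1$ is large.

The function $U_\lambda$ has the same initial values as $U$. It solves the same system, except that $(f_1,f_2,f_3,f_4)$ is increased by
\[
(1-\lambda^{-1})\bigl(\tilde\rho_\lambda\p_tW_\lambda,\ \tilde\rho_\lambda\p_tV_\lambda,\ \eta_\lambda,\ \vartheta_\lambda\bigr).
\]
In the norms of \eqref{Linv}, this term is $\preceq1-\lambda$. We apply \eqref{Linv} to $U_\lambda-U$ and use the contraction estimate. This gives $\|U_\lambda-U\|\preceq1-\lambda$.

Let $\omega=We_3+\ve V$. Then $\|\omega\|_{E_2}\preceq1$ and $\|\omega(\lambda\,\cdot)-\omega\|_{E_2}\preceq1-\lambda$. We have $Y^\infty\subset L^\infty(\R^3)$. Letting $\lambda\to1$ in the $B$ norms, we obtain for almost every $t$
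\begin{equation}\label{om}
\|\omega(t)\|_{W^{1,\infty}}+r_0\|\p_z\omega(t)\|_{W^{1,\infty}}+t\|\p_t\omega(t)\|_{W^{1,\infty}}\preceq\ell^{-2}.
\end{equation}
The bound for $\p_z\omega$ is the term $n=1$ of the $B$ norms.

\smallskip\noindent{\bf Step 4. Return to Eulerian coordinates.}
By Lemma \ref{coef}, $\|\na\xi\|_{L^\infty}\le1/2$ and $\p_t\xi$ is bounded. So $(t,y,x_3)\mapsto(t,\Psi)$ is bi-Lipschitz, and we can define $(\bar\rho,\bar u,\bar\Pi)$ by \eqref{ansatz}. The momentum equation and $\dive\bar u=0$ hold by construction. The bounds on $\na^2\xi$ and $U$ give the stated regularity.

For the density, note that
\[
\adj(D\Psi)(\bar u\circ\Psi)=\bigl(\adj(I+D_y\xi)\p_t\xi,\ \ve^{-\al}Jc\bigr).
\]
Taking the divergence gives $\p_tJ+\mu\p_z(cJ)=0$. Hence $\p_t(J\tilde\rho)+\mu\p_z(cJ\tilde\rho)=0$. Testing against $\phi\circ\Psi$ shows that $\p_t\bar\rho+\dive(\bar\rho\bar u)=0$ in the sense of distributions.

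Finally,
\[
\bar u\circ\Psi=\ve^{-\al}\omega,\qquad
\dot{\bar u}\circ\Psi=\ve^{-\al}(\p_t+\mu\omega^3\p_z)\omega .
\]
Since $\mu\le r_0$, \eqref{om} gives \eqref{Lip}. Since $\|f\|_{L^2(\R^3)}\le\ve^{-1/2}\|f\|_{Y^2}$, the bound $\|\omega\|_{E_2}\preceq1$ gives \eqref{L2}. \qed

\section{Stability estimates and proof of Proposition \ref{P2}}\label{s:stab}

Put $v=u-\bar u$, $E=\|\sqrt\rho\,v\|_{L^2}$ and $d_0=\|(\rho-\bar\rho)(0)\|_{L^\infty}$. Let
\[
\mathcal E(t)=\sup_{t'\le t}\,(1+t')^{-2K}E(t').
\]

\noindent{\bf Step 1. Estimate of the density.}
Let $\rho^*$ be the transport of $\bar\rho(0)$ by the flow of $u$. Then $\|\rho-\rho^*\|_{L^\infty}\le d_0$. The bounded function $\sigma=\rho^*-\bar\rho$ solves
\[
\p_t\sigma+\bar u\cdot\na\sigma=-\dive(\rho^*v),\qquad\sigma(0)=0 .
\]
Given $\phi\in C_c^\infty$, transport it backwards from time $t$ by the flow of $\bar u$. By \eqref{Lip}, the $L^2$ norm of its gradient at time $t'$ is at most $\bigl(\frac{1+t}{1+t'}\bigr)^K\|\na\phi\|_{L^2}$. Using it as a test function, we get
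\begin{equation}\label{sigma}
\begin{split}
\Bigl|\int\sigma(t)\phi\,dx\Bigr|
&\lesssim\|\na\phi\|_{L^2}\int_0^t\Bigl(\frac{1+t}{1+t'}\Bigr)^KE(t')\,dt'\\
&\lesssim\|\na\phi\|_{L^2}(1+t)^{2K}\mathcal E(t)\min\Bigl(t,\frac{1+t}K\Bigr).
\end{split}
\end{equation}
By density, this holds for all $\phi\in L^1\cap H^1$.

\smallskip\noindent{\bf Step 2. Estimate of the velocity.}
The difference $v$ satisfies
\[
\rho(\p_tv+u\cdot\na v)-\D v+\na(\Pi-\bar\Pi)=-\rho\,v\cdot\na\bar u-(\rho-\rho^*)\dot{\bar u}-\sigma\dot{\bar u}.
\]
We take the $L^2$ inner product with $v$. For the last term we use \eqref{sigma} with $\phi=\dot{\bar u}\cdot v$. By \eqref{Lip},
\[
\|\na(\dot{\bar u}\cdot v)\|_{L^2}\lesssim\frac K{t(1+t)}\bigl(\|\na v\|_{L^2}+E\bigr).
\]
With $h(t)=\min(K,1/t)$, we obtain
\[
\frac12\frac d{dt}E^2+\|\na v\|_{L^2}^2\le\frac K{1+t}E^2+Cd_0\|\dot{\bar u}\|_{L^2}E
+Ch(1+t)^{2K}\mathcal E\bigl(\|\na v\|_{L^2}+E\bigr).
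\]
We multiply by $(1+t)^{-4K}$, which absorbs the first term on the right. Young's inequality then gives
\begin{multline*}
\frac d{dt}\bigl((1+t)^{-4K}E^2\bigr)+(1+t)^{-4K}\|\na v\|_{L^2}^2\\
\lesssim\Bigl(h^2+h+\frac1{1+t}\Bigr)\mathcal E^2+d_0^2\|\ell\dot{\bar u}\|_{L^2}^2 .
\end{multline*}
The coefficient of $\mathcal E^2$ has integral $\lesssim K+L$ over $[0,T]$. We integrate in time and apply Gronwall's lemma to $\mathcal E^2$. Since $(1+T)^{4K}=e^{4KL}$, Proposition \ref{P2} follows. \qed

\end{document}
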